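# Well-posedness and the vanishing viscosity limit for the polymer flooding system with large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence, uniqueness and continuous dependence of entropy solutions of the Cauchy problem for the resonant polymer flooding system with adsorption. The initial saturation is measurable and may vanish. The initial concentration and the medium are arbitrary BV functions. Solutions of the physical viscous system converge to the entropy solution for every ratio of capillarity to diffusion, and so does the upwind scheme. The same holds for the classical model without adsorption away from vacuum, which we also obtain as the vanishing adsorption limit.

## 1. Introduction

On $\Pi=\mathbb R\times(0,\infty)$ consider
$$
s_t+f(s,c,\kappa(x))_x=0,\qquad \big(sc+a(c)\big)_t+\big(c\,f(s,c,\kappa(x))\big)_x=0, \tag{1}
$$
with initial data $(s_0,c_0)$. Here $s$ is the water saturation, $c$ the polymer concentration, $a$ the adsorption, and $\kappa$ describes the rock. The characteristic speeds $f_s$ and $f/(s+a')$ can coincide, so the theory of strictly hyperbolic systems does not apply.

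The functions $s_0,c_0,\kappa$ take values in $[0,1]$. We assume that $s_0$ is measurable, that $c_0$ and $\kappa$ have finite total variation, and:

**(F)** $f\in C^2([0,1]^3)$, $f|_{s=0}=0$, $f|_{s=1}=1$, $f_s\ge0$, and $f(\cdot,c,\kappa)$ is affine on no interval. Moreover, $f_c$ does not change sign, and $|f_c|+|f_\kappa|\le Kf$ for some $K>0$.

The last two conditions hold for the standard fractional flows $k_w(s)/(k_w(s)+M(c,\kappa)k_o(s))$ with $M>0$ monotone in $c$. We extend $f$ by $0$ for $s<0$ and by $1$ for $s>1$. We treat two cases:

**(A)** $a\in C^2([0,1])$ and $a'>0>a''$ on $[0,1]$.

**(O)** $a\equiv0$, $\kappa$ is constant, $f_s|_{s=0}=0$, and $s_0\ge\underline s>0$.

### 1.1 Previous results

*Without adsorption.* The Riemann problem was solved by Keyfitz–Kranzer [KK] and Isaacson [I]. Weak solutions of the Cauchy problem were constructed by Temple [T], Shen [S1], and, with vacuum and rough media, Guerra–Shen [GS]. See [Y, L] for existence through viscous regularization. Tveito and Winther [TW] proved well-posedness, using the upwind scheme, for sufficiently regular continuous $c_0$. For discontinuous $c_0$ there are uniqueness results for the scalar equation obtained in mass coordinates [KR, BGS]; in [BGS], viscosity is added to that scalar equation only. Isaacson and Temple [IT] showed that $L^1$ continuous dependence fails. The recent uniqueness theorem [CGM] for systems of the same form requires strict hyperbolicity.

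*With adsorption.* Johansen and Winther [JW] solved the Riemann problem. Its vanishing adsorption limit is treated in [PPM]. The best uniqueness theorems are those of Matveenko–Rastegaev [MR] and Petrova–Rastegaev [PR]. They concern piecewise $C^1$ solutions in a quarter-plane, with locally finitely many shocks, locally bounded $c_x$, a homogeneous medium, and initial vacuum confined to a half-line. They assume that each shock has a viscous profile, and give neither existence for general data nor convergence of viscous solutions. The general Cauchy problem with adsorption in rough media was proposed by Bressan, Guerra and Shen [BGS, §6].

### 1.2 Results

A pair $(s,c):\Pi\to[0,1]^2$ is a weak solution exactly when there are Lipschitz functions $u,w$ on $\overline\Pi$ with
$$
du=s\,dx-f\,dt,\qquad dw=c\,du+a(c)\,dx, \tag{2}
$$
and initial values $u_0=\int_0^xs_0$, $w_0=\int_0^x(s_0c_0+a(c_0))$.

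We use the following notation.

- $b_k(s,c)=s(c-k)+a(c)-a(k)$.
- For a BV function $g$, $I_g(x)$ is the closed interval between $g(x-)$ and $g(x+)$.
- $C(P)$ is the closed interval between the essential lower and upper limits of $c$ at $P$.
- $D^+u(P)$ is the set of gradients $(\phi_x,\phi_t)(P)$ of $C^1$ functions $\phi$ such that $u-\phi$ has a local maximum at $P$. The set $D^-u(P)$ is defined with minima.

**Definition.** An *entropy solution* is a weak solution, with $s>0$ a.e. in case (O), such that:

**(E1)** $\partial_t\, b_k(s,c)^++\partial_x\big(f\,(c-k)^+\big)\le0$ in $\mathcal D'(\Pi)$ for every $k\in[0,1]$.

**(E2)** For every $P=(x,t)\in\Pi$ and $(p,q)\in D^\pm u(P)$ there are $k\in C(P)$ and $\ell\in I_\kappa(x)$ with $\pm\big(q+f(p,k,\ell)\big)\le0$.

Condition (E2) is a viscosity condition in the sense of Ishii [Is]. To interpret it, take a jump in a homogeneous medium and let $l$ be the chord through the points $(s^\pm,f^\pm)$. Then (E2) says that for each $p$ between $s^\pm$, some $k$ between $c^\pm$ satisfies $(s^+-s^-)(f(p,k)-l(p))\ge0$. This is Oleinik's condition when $c^-=c^+$. It holds for shocks with a viscous profile and for the admissible contacts of [KK, I].

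**Theorem 1.** *Assume (F), and (A) or (O). Then (1) has exactly one entropy solution.*

The viscous system is
$$
s_t+f_x=\varepsilon(As_x)_x,\qquad (sc+a(c))_t+(cf)_x=\varepsilon(cAs_x)_x+\delta(Bc_x)_x. \tag{3}
$$
We allow two choices. The physical model of [BEPR, PR] has $B=1$, a positive $C^2$ function $A(s,c)$, and arbitrary $\varepsilon,\delta>0$. The Laplacian in the conserved variables corresponds to $A=1$, $B=s+a'(c)$, $\delta=\varepsilon$.

The upwind scheme has cells $(x_{j-1},x_j]$ of length $h$ and time step $\lambda h$, where $\lambda$ is fixed, $L=\max f_s$ and $\lambda L<1$. It starts from cell averages of the data and of $\kappa$. With hats denoting the next time level, it reads
$$
\hat s_j=s_j-\lambda(f_j-f_{j-1}),\qquad \hat s_j\hat c_j+a(\hat c_j)=s_jc_j+a(c_j)-\lambda(c_jf_j-c_{j-1}f_{j-1}). \tag{4}
$$

Say that $g_n\to g$ *without overshoot at $x$* if, whenever $x_n\to x$, all limit points of $g_n(x_n\pm)$ lie in $I_g(x)$. Say that $[0,1]$-valued data $(s_{0,n},c_{0,n},\kappa_n)$ *converge* if:

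- $s_{0,n}\rightharpoonup s_0$ weakly-$*$;
- $c_{0,n}\to c_0$ and $\kappa_n\to\kappa$ in $L^1_{loc}$, with uniformly bounded variation;
- $\kappa_n$, and in case (O) also $c_{0,n}$, converges without overshoot at every point.

Mollifications and cell averages converge in this sense. In approximate problems without adsorption we require $\inf s_{0,n}>0$.

**Theorem 2.** *Under the same assumptions, let the data converge. Then $(s_n,c_n)$ converges in $L^1_{loc}(\overline\Pi)$ to the entropy solution in each of the following cases.*

1. *The approximate data are smooth and constant near $\pm\infty$, and $(s_n,c_n)$ is the global classical solution of (3), with $\varepsilon_n,\delta_n\to0$.*
2. *$(s_n,c_n)$ is given by (4), with $h_n\to0$.*
3. *$(s_n,c_n)$ is the entropy solution of a problem of type (A) or (O) with these data and with adsorption $a_n\to a$ in $C^1$.*

Part 3 contains continuous dependence and the vanishing adsorption limit. It also shows that adsorption removes the instability of [IT]: in case (A) no overshoot condition on $c_{0,n}$ is needed.

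Monotonicity in $c$ cannot simply be dropped. Without it, different ratios $\delta/\varepsilon$ select different Riemann solutions [BEPR, S2]. That regime is allowed in [PR] and is not covered here.

### 1.3 Method

We start from the idea of [MR, PR], which builds on the splitting in [PBS]. In the Lagrange coordinates $(x,u)$ the concentration solves a scalar equation by itself, so any two solutions can be compared over the same concentration field.

We never invert this change of coordinates, and this lets us admit vacuum. Instead we obtain a closed Hamilton–Jacobi equation for $u$, with a Hamiltonian that is discontinuous in $x$ and in $u$. Hamilton–Jacobi comparison for related scalar problems appears in [BGS].

There are two new steps. Proposition 5 is a comparison principle for this equation. Lemma 8 shows that approximate solutions develop no thin concentration spikes, which would be invisible in $L^1$ but could obstruct the flow. The compactness argument is standard.

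## 2. The concentration in Lagrange coordinates

We construct from the data a set-valued map $Z(x,y)$ such that every entropy solution satisfies $c\in Z(x,u)$.

In case (O), put $\zeta_0=c_0\circ u_0^{-1}$ and $Z(x,y)=Z(y)=I_{\zeta_0}(y)$.

In case (A), extend $a$ to a compact interval $J$ containing $[0,1]$ in its interior, keeping $a''<0$ and $m:=\min_Ja'>0$. Let
$$
\Gamma=\{y=u_0(x)\},\qquad D=\{y\le u_0(x)\},\qquad d_k=(1,-a'(k)),\qquad \xi_k(x,y)=y+a'(k)x.
$$
The function $\xi_k$ is constant in the direction $d_k$ and strictly increasing along $\Gamma$. For $X=(x,y)\in D$ and $k\in J$, the line $X+\mathbb Rd_k$ therefore meets $\Gamma$ at a single *foot* $Y=(r,u_0(r))$. Here $r=r(X,k)$ is continuous and
$$
0\le x-r\le (u_0(x)-y)/m.
$$
For $X\notin\Gamma$, $r$ is strictly decreasing in $k$. Define
$$
\mathcal L(x,y)=\max_{l\in J}\big(a(l)x+ly\big),\qquad H(X,k)=w_0(r)+\mathcal L(X-Y),\qquad W(X)=\min_{k\in J}H(X,k).
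$$
At a positive multiple of $d_k$, the maximum defining $\mathcal L$ is attained only at $l=k$. Hence $\nabla\mathcal L=(a(k),k)$ there.

For $X\notin\Gamma$, let $Z(X)$ be the set of minimizers of $H(X,\cdot)$. On $\Gamma$, put $Z(X)=I_{c_0}(x)$.

For fixed $X\notin\Gamma$, regard $H$ as a function of $r$. It is Lipschitz, with derivative $b_k(s_0(r),c_0(r))$, which has the sign of $c_0(r)-k$. So every minimizer lies in $[0,1]$, and its foot satisfies
$$
c_0(r-)\le k\le c_0(r+). \tag{5}
$$
Together with the continuity of $H$, this shows that $Z$ has a closed graph on $D$.

Write $X\prec X'$ if $\xi_l(X)<\xi_l(X')$ for all $l\in J$. Call $(x,u_0(x))$ an *upward jump* if $c_0(x-)<c_0(x+)$.

**Lemma 3.** *Assume (A).*

*(a) Let $X_n\prec X_n'$ both tend to $X$, and let $Z(X_n)\ni k_n\to k$ and $Z(X_n')\ni k_n'\to k'$. Then $k'\ge k$ if $X$ is an upward jump, and $k'\le k$ otherwise.*

*(b) If $X$ is an upward jump, then $\operatorname{diam}Z(X')\to0$ as $X'\to X$, $X'\ne X$.*

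*Proof.* First let $X\prec X'$, $k\in Z(X)$ and $k'\in Z(X')$, with feet $Y,Y'$. We claim that $r\le r'$, and that equality forces $X,X'\notin\Gamma$ and $k<k'$.

If $X\in\Gamma$, then $\xi_{k'}(Y)<\xi_{k'}(X')=\xi_{k'}(Y')$, so $r<r'$. The case $X'\in\Gamma$ is symmetric. Otherwise, suppose $r'<r$. Then
$$
\xi_k(Y')<\xi_k(Y)<\xi_k(X'),\qquad \xi_{k'}(X)<\xi_{k'}(Y')<\xi_{k'}(Y).
$$
Thus the segments $YX$ and $Y'X'$ cross transversally at an interior point. The function $\mathcal L$ is strictly subadditive on distinct directions $d_k,d_{k'}$. Splitting the segments at the crossing point gives
$$
\mathcal L(X-Y')+\mathcal L(X'-Y)<\mathcal L(X-Y)+\mathcal L(X'-Y').
$$
Both vectors on the left have directions $d_l$ with $l$ between $k$ and $k'$. Exchanging the feet therefore contradicts minimality. If $r=r'$, then $\xi_k(X')>\xi_k(Y')$ gives $a'(k)>a'(k')$, so $k<k'$. This proves the claim.

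If $X\notin\Gamma$ in (a), the claim gives $r(X,k)\le r(X,k')$, so $k'\le k$.

Now let $X=(x,u_0(x))$, so that $k,k'\in I_{c_0}(x)$. Along a subsequence, one of three cases occurs. If $r_n<x$, then $k=c_0(x-)$. If $r_n'>x$, then $k'=c_0(x+)$. If $r_n=r_n'=x$, then $c_0(x-)\le k_n<k_n'\le c_0(x+)$ by (5). Each case gives (a).

Assertion (b) is clear for $X'\in\Gamma$. Off $\Gamma$, two elements $k<k'$ of $Z(X')$ have feet $r'<r$, and $k'-k\le c_0(r'+)-c_0(r-)$. The upper limit of this difference is nonpositive when $r'<r$ tend to an upward jump. ∎

For a weak solution, set $\Phi(x,t)=(x,u(x,t))$.

**Proposition 4.** *In case (A), a weak solution satisfying (E1) has $c\in Z(\Phi)$ a.e., and*
$$
C(P)=\operatorname{conv}Z(\Phi(P))\qquad\text{for all }P\in\Pi. \tag{6}
$$
*In case (O), every weak solution has $c\in Z(\Phi)$ a.e. on $\{s>0\}$. The inclusion $\subset$ in (6) holds if $s>0$ a.e., and equality holds if $\operatorname{ess\,inf}s>0$. In both cases $w$ is determined by $u$ and the data.*

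*Proof.* Fix $T$ and let $\Omega=\{(x,y):u(x,T)<y<u_0(x)\}$. Since $u$ is nonincreasing in $t$, the map $\Phi$ pushes the measure $f\,dx\,dt$ on $\{0<t<T\}$ forward to Lebesgue measure on $\Omega$.

By (2), $|w(x,t)-w(x,t')|\le|u(x,t)-u(x,t')|$. Hence $w=\widetilde W\circ\Phi$, where $\widetilde W$ is 1-Lipschitz in $y$ and equals $w_0$ on $\Gamma$. It is also Lipschitz in $x$, because $u(x,t)=u(x',t')$ implies
$$
|w(x,t)-w(x',t')|\le|w(x,t)-w(x',t)|+|u(x',t)-u(x,t)|.
$$
Put $\zeta=\widetilde W_y$. The chain rule and (2) give $\zeta\circ\Phi=c$ a.e. on $\{s>0\}$, and $\widetilde W_x=a(\zeta)$ a.e. in $\Omega$.

In case (O), $\widetilde W$ is constant on each horizontal section of $\Omega$, and that section is an interval with left endpoint on $\Gamma$. So $\widetilde W=w_0\circ u_0^{-1}$ and $\zeta=\zeta_0$. The assertions follow.

In case (A), test (E1) with $\psi\circ\Phi$, where $0\le\psi\in C_c^1(\Omega)$. The terms containing $sf$ cancel, leaving
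$$
\iint_\Omega(\zeta-k)^+\psi_x-(a(\zeta)-a(k))^+\psi_y\ \ge0.
$$
So $\zeta$ is an entropy solution in $\Omega$ of $\zeta_x-a(\zeta)_y=0$, whose flux is uniformly convex.

By Kružkov's local uniqueness theorem, $\zeta$ agrees near each point with the solution of a Cauchy problem in which $x$ is time. The theory of backward characteristics [D, §§11.1–11.2] thus applies. From each $X\in\Omega$ there is a segment in some direction $-d_k$, extending to $\partial\Omega$, along which both one-sided limits of $\zeta$ equal $k$.

Since $u(\cdot,T)$ is nondecreasing, a segment in any direction $-d_l$ can leave $\Omega$ only through $\Gamma$. Integration along the characteristic gives $\widetilde W(X)=H(X,k)$. For every $l\in J$, concavity gives
$$
d_l\cdot\nabla\widetilde W=a(\zeta)-a'(l)\zeta\le a(l)-a'(l)l,
$$
so $\widetilde W(X)\le H(X,l)$. Hence $\widetilde W=W$ on $\Omega$. By continuity in $y$, $w=W\circ\Phi$ everywhere.

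Let $u(x,t)<u_0(x)$, and let $k\in Z(\Phi(x,t))$ have foot $Y$. For $x'$ near $x$,
$$
w(x',t)\le w_0(r)+\mathcal L(\Phi(x',t)-Y),
$$
with equality at $x'=x$. Differentiation gives $sc+a(c)=sk+a(k)$ at almost every such point, so $c=k$. On $\{u=u_0\}$ we have $w=w_0$, so $s=s_0$ and $c=c_0$ a.e. there. Thus $c\in Z(\Phi)$ a.e., and the closed graph gives $\subset$ in (6).

Finally, $\Phi(x,t)\prec\Phi(x',t)$ for $x<x'$. Apply Lemma 3(a) with one sequence constant. As $x'\to x$ from the two sides, $Z(\Phi(x',t))$ converges to the two endpoints of $\operatorname{conv}Z(\Phi(x,t))$. By the closed graph, $c$ is close to the corresponding endpoint a.e. in a neighbourhood of $(x',t)$. This gives equality. ∎

## 3. Comparison and uniqueness

Call $u$ a *subsolution* of
$$
u_t+f\big(u_x,Z(x,u),\kappa(x)\big)=0 \tag{7}
$$
if the $D^+$ part of (E2) holds with $Z(x,u(P))$ in place of $C(P)$. Define *supersolutions* by the $D^-$ part. Since $f$ is monotone in $c$, replacing $Z$ by its convex hull changes nothing. By Proposition 4, the potential $u$ of an entropy solution is both a sub- and a supersolution.

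**Proposition 5.** *Let $u$ be a subsolution and $v$ a supersolution of (7), both Lipschitz with gradients in $[0,1]\times[-1,0]$. In case (A), assume $u(\cdot,0)=v(\cdot,0)=u_0$. In case (O), assume $u(\cdot,0)\le v(\cdot,0)$ and $v_x(\cdot,0)\ge\underline s$. Then $u\le v$.*

We move one graph to the favourable side of the large discontinuities, in the spirit of [So, DE]. The small discontinuities are absorbed by slowing down time, which costs nothing at vacuum.

*Proof.* Suppose first that $f_c\le0$. Fix $T,\eta>0$, and set $\theta=e^{-3K\eta}$ and $V(x,t)=v(x,\theta t)$. It suffices to prove $u\le V$ for $t\le T$.

**Step 1: what a failure implies.** Let $x_1<\dots<x_N$ be the jumps of $\kappa$ larger than $\eta$, and put $x_0=-\infty$, $x_{N+1}=+\infty$. Suppose $u\le V$ fails. Take the least $i$ for which it fails somewhere in $\{x\le x_{i+1}\}$.

Let $\alpha\ge0$ be any smooth function on $\mathbb R\times[0,T]$ that is constant outside a compact set. Define
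$$
\beta=\sigma e^{\Lambda t}\sqrt{1+x^2},\qquad U(x,t)=u(x-\alpha\beta,t)-\beta.
$$
The constant $\Lambda$ is chosen below. For small $\sigma>0$, the map $x\mapsto x-\alpha\beta$ is a diffeomorphism.

Since $u$ and $V$ are nondecreasing in $x$, we have $U<V$ at $t=0$ and wherever $x-\alpha\beta\le x_i$. Since $u-V\le T$, we also have $U<V$ wherever $\beta>T$. For small $\sigma$ there is therefore a first contact point $\bar P=(\bar x,\bar t)$ of $U$ and $V$ in $\{x\le x_{i+1}\}$. At this point,
$$
\bar t>0,\qquad \beta\le T,\qquad x_i<\bar x-\alpha\beta\le\bar x\le x_{i+1}.
$$

Over $P=(x,t)$ and $P'$ in a small closed ball about $\bar P$, with $x<\bar x$ and $t<\bar t$, maximize
$$
U(P)-V(P')-\frac{|P-P'|^2}{\epsilon}-|P-\bar P|^2-\frac\gamma{\bar x-x}-\frac\gamma{\bar t-t}.
$$
Let $\epsilon\to0$ and then $\gamma\to0$. The maximizers tend to $\bar P$, and both eventually lie strictly to the left of $\bar x$.

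The resulting elements of $D^+U$ and $D^-V$ are bounded, since the functions are Lipschitz. Let $(p_1,q_1)$ and $(p_2,q_2)$ be their limits along a subsequence. The signs of the last two penalties give $p_1\ge p_2$ and $q_1\ge q_2$.

Put $X=(\bar x,V(\bar P))$ and $X'=X+\beta(-\alpha,1)$, with $\alpha,\beta$ evaluated at $\bar P$. The chain rule and the closed graphs give $k\in Z(X)$, $k'\in Z(X')$, values $\ell,\ell'$, and a pair $(p',q')$ with $p'$ nonnegative and bounded, such that
$$
q_2+\theta f(p_2,k,\ell)\ge0,\qquad q'+f(p',k',\ell')\le0,
$$
$$
p_1=p'\big(1-(\alpha\beta)_x\big)-\beta_x,\qquad q_1=q'-p'(\alpha\beta)_t-\Lambda\beta.
$$
Hence $p'\ge p_2-C\beta$ and $q_1\le q'+(C-\Lambda)\beta$, with $C$ independent of $\sigma$ and $\Lambda$. Since $0\le f_s\le L$,
$$
f(p_2,k',\ell')-\theta f(p_2,k,\ell)\le(C+LC-\Lambda)\beta.
$$
Fix $\Lambda>C+LC$, so that the left side is negative. On the other hand, (F) gives
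$$
f(p,k',\ell')\ge e^{-K((k'-k)^++|\ell'-\ell|)}f(p,k,\ell).
$$
We conclude that
$$
(k'-k)^++|\ell'-\ell|>3\eta. \tag{8}
$$

Now let $\sigma\to0$. Along a subsequence, either $\bar P$ converges and $\beta\to0$, or $\bar x\to\pm\infty$ with $\alpha\beta$ bounded. The values $\ell,\ell'$ are limits of elements of $I_\kappa$ at points of the open interval $(x_i,x_{i+1})$ tending to $\bar x$ and $\bar x-\alpha\beta$. So $\limsup|\ell'-\ell|\le\eta$ in either case.

**Step 2: case (A).** Let $S$ be the finite set of upward jumps larger than $\eta$. By Lemma 3(b), it has a bounded open neighbourhood $\mathcal N$ in $D$ such that $\operatorname{diam}Z\le\eta$ on $\mathcal N\setminus S$. Choose $0\le\alpha\le2/m$ with
$$
\alpha=2/m\ \text{ where }(x,V)\in S,\qquad \alpha=0\ \text{ where }(x,V)\notin\mathcal N.
$$
We show that $\limsup(k'-k)\le\eta$, contradicting (8).

The points $X,X'$ lie within vertical distance $T$ of $\Gamma$. So if $\bar x\to\pm\infty$, then $k,k'\to c_0(\pm\infty)$ by (5). Otherwise $X$ and $X'$ have a common limit $X_*$.

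- If $X_*\notin\mathcal N$, then $\alpha\to0$, so eventually $X\prec X'$. Lemma 3(a) gives the bound unless $X_*$ is an upward jump, and in that case $\operatorname{diam}Z(X_*)\le\eta$.
- If $X_*\in\mathcal N\setminus S$, then $\operatorname{diam}Z(X_*)\le\eta$.
- If $X_*\in S$, then $\alpha\to2/m$, so eventually $X'\prec X$. Lemma 3(a) gives $\limsup(k'-k)\le0$.

**Step 3: case (O).** Choose $e\in C_c^\infty(\mathbb R;[-1,1])$ equal to $1$ near the downward jumps of $\zeta_0$ larger than $\eta$, and to $-1$ near the upward ones larger than $\eta$. For small $\tau>0$,
$$
\max Z(y+\tau e(y))\le\min Z(y)+2\eta\qquad\text{for all }y. \tag{9}
$$
Indeed, take $\tau_n\to0$ and $y_n\to y\in[-\infty,\infty]$. If $y$ is a jump larger than $\eta$, the direction of the shift makes the upper limit of the difference nonpositive. Otherwise that upper limit is at most $\eta$.

Let $\Psi$ be the inverse of $y\mapsto y+\tau e(y)$, and put
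$$
\tilde u(x,t)=\Psi\big(u(x-R\tau(1+t),t)\big).
$$
If $R\underline s\ge1$, then $\tilde u(\cdot,0)\le v(\cdot,0)$. Elements of $D^+\tilde u$ have the form $\Psi'\cdot(p,q-R\tau p)$ with $(p,q)\in D^+u$. Moreover,
$$
|f(\Psi'p,k,\kappa)-\Psi'f(p,k,\kappa)|\le C\tau p.
$$
So for large $R$, independent of $\tau$, the function $\tilde u$ is a subsolution with $Z(y)$ replaced by $Z(y+\tau e(y))$.

Apply Step 1 to $\tilde u$, with $\alpha=0$. Now $\ell=\ell'$. If $\bar P$ converges, (9) and the closed graph give $\limsup(k'-k)\le2\eta$. If $\bar x\to\pm\infty$, then $V(\bar P)\to\pm\infty$ and $k'-k\to0$. Both contradict (8). Hence $\tilde u\le V$, and we let $\tau\to0$.

Finally, if $f_c\ge0$, then (8) holds with $(k-k')^+$. The same proof applies with $2/m-\alpha$ in Step 2 and $-e$ in Step 3. ∎

**Uniqueness in Theorem 1.** By Propositions 4 and 5, two entropy solutions have the same $u$ and $w$. So they have the same $s=u_x$, and the same $c$ because $w_x=sc+a(c)$. ∎

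**Corollary 6.** *In case (O), suppose the potential $u$ of a weak solution is a sub- and supersolution of (7). Then $\operatorname{ess\,inf}s>0$.*

*Proof.* Let $\mu=\min\{f(p,k,\kappa)/p:\underline s\le p\le1,\ 0\le k\le1\}\in(0,1]$. Then $u_0(x-\mu t)$ is a supersolution, so $u(x,\tau)\le u_0(x-\mu\tau)$. Equation (7) is invariant under translations in $x$ and $t$. A second comparison gives $u(x,t+\tau)\le u(x-\mu\tau,t)$. Hence $q+\mu p\le0$ for all $(p,q)\in D^-u$.

Since $f_s|_{s=0}=0$, there is $p\in(0,\underline s)$ with $f(p,k,\kappa)<\mu p$ for all $k$. By the supersolution inequality, no element of $D^-u$ has first component $p$.

The function $u(x,t_0)-px$ tends to $+\infty$ as $x\to+\infty$. If it were not nondecreasing, its minimum on some interval would lie below both endpoint values. Then $u-px+R(t-t_0)^2$ would have a local minimum in $\Pi$ for large $R$, a contradiction. So $s\ge p$. ∎

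## 4. Properties of the approximations

Let $(s_n,c_n)$ be as in part 1 or 2 of Theorem 2. For the scheme we also allow adsorptions $a_n\to a$ as in part 3; otherwise $a_n=a$. Taking cell averages preserves convergence of the data. The value at a grid node is that of the cell to its left.

Write $f_n=f(s_n,c_n,\kappa_n)$, and let $o(1)$ denote terms tending to zero in $L^2_{loc}(\overline\Pi)$.

**Lemma 7.** *The approximations exist for all time, take values in $[0,1]^2$, and have the following properties.*

**(P1)** *The variation of $c_n(\cdot,t)$ is uniformly bounded. There are locally Lipschitz $u_n,w_n$, with uniformly bounded $x$-derivatives and initial values tending to $u_0,w_0$, such that*
$$
\nabla u_n=(s_n,-f_n)+o(1),\qquad \nabla w_n=(s_nc_n+a(c_n),-c_nf_n)+o(1).
$$

**(P2)** *For $\varrho\in C^2$ and $\omega(s,c,\kappa)=\int_0^s\varrho'f_s$, the sequence $\varrho(s_n)_t+\omega(s_n,c_n,\kappa_n)_x$ is precompact in $H^{-1}_{loc}(\Pi)$.*

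**(P3)** *For each $k\in[0,1]$ there is a field*
$$
(E_n,G_n)=\big(b_k(s_n,c_n)^+,\ f_n(c_n-k)^+\big)+o(1)
$$
*with $E_n\ge0$, $E_n\le C(c_n-k)^+$ at $t=0$, and $\partial_tE_n+\partial_xG_n\le0$. If $c_n(P)>k_1$, where $P$ is a node in the case of the scheme, there is a polygonal path, monotone in $t$, from $P$ to a point of $\{t=0\}$ at which $c_n>k_1$. Along this path, for every $k\le k_1$,*
$$
E_n\,dx-G_n\,dt=dz_n^k,\qquad z_n^k:=w_n-ku_n-a_n(k)x.
$$
*The symmetric statement holds for $(k-c_n)^+$, with $-dz_n^k$ on the right.*

**(P4)** *Let $u_n\to u$ locally uniformly. If $\phi$ is smooth and $u-\phi$ has a strict local maximum at $P\in\Pi$, there are $P_n\to P$ with*
$$
\limsup\big[\phi_t(P)+f(\phi_x(P),c_n(P_n),\kappa_n(P_n))\big]\le0.
$$
*The symmetric statement holds at minima.*

*Proof for the viscous system.* We drop $n$ and put $F=f-\varepsilon As_x$. The second equation becomes
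$$
(s+a'(c))c_t+Fc_x=\delta(Bc_x)_x. \tag{10}
$$
In the variables $(s,c)$ the principal part is diagonal, so standard parabolic theory [LSU] gives a local classical solution.

The maximum principle keeps it in $[0,1]^2$, since $f_c=f_\kappa=0$ at $s=0,1$. In case (O), $s$ stays bounded away from zero on finite time intervals. This follows from Aronson's lower bound [A], applied to $s_t+(s\cdot f/s)_x=\varepsilon(As_x)_x$, where $f/s$ is bounded. These bounds give global existence in the semilinear Laplacian case.

For $B=1$, fix $\varepsilon,\delta$ and a finite time interval. The De Giorgi–Nash estimate for the first equation gives a uniform modulus of continuity for $s$. Apply $\|g_x\|_4^4\le9\|g\|_\infty^2\|g_{xx}\|_2^2$ to $c$, and to $s$ minus a mollification of $s$. For every $\gamma>0$ this gives
$$
\|c_x\|_4^4\le9\|c_{xx}\|_2^2,\qquad \|s_x\|_4^4\le\gamma\|s_{xx}\|_2^2+C_\gamma\|s_x\|_2^2.
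$$
Put $\mathcal Y=\|s_x\|_2^2+\|c_x\|_2^2$. Multiplying the equations for $s_t,c_t$ by $s_{xx},c_{xx}$ gives, for some $\nu>0$,
$$
\mathcal Y'+\nu\big(\|s_{xx}\|_2^2+\|c_{xx}\|_2^2\big)\le C\big(1+\mathcal Y+\|s_x\|_4^4+\|s_x\|_4^2\|c_x\|_4^2\big).
$$
For small $\gamma$ the quartic terms are absorbed. So $s_x,c_x$ are bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^6$, and $s,c$ are Hölder continuous. Linear $L^p$ and Schauder estimates now continue the solution.

Equation (10) has the form $c_t+g_1c_x=g_2c_{xx}$, with $g_2>0$ and coefficients bounded on finite time intervals. Thus $c_x$ solves a linear parabolic equation in conservation form, and $\|c_x(t)\|_1$ does not increase.

For $\varrho\in C^2$ and $\tilde\varrho\,'=a'\varrho'$ we have
$$
\varrho(s)_t+\omega_x=(\omega_c-\varrho'f_c)c_x+(\omega_\kappa-\varrho'f_\kappa)\kappa_x+\varepsilon(A\varrho'(s)s_x)_x-\varepsilon A\varrho''(s)s_x^2,
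$$
$$
\big(s\varrho(c)+\tilde\varrho(c)\big)_t+\big(F\varrho(c)\big)_x=\delta\big(B\varrho(c)_x\big)_x-\delta B\varrho''(c)c_x^2.
$$
With $\varrho$ quadratic and a cutoff, these identities bound first $\varepsilon s_x^2$ and then $\delta Bc_x^2$ in $L^1_{loc}(\overline\Pi)$, uniformly in $\varepsilon,\delta$. So $\varepsilon As_x$ and $\delta Bc_x$ are $o(1)$.

This proves (P1), with $u_n,w_n$ the potentials of (3). The first identity and Murat's lemma [D] give (P2). Property (P4) follows by evaluating $u_t+f(u_x,c,\kappa)=\varepsilon Au_{xx}$ at extrema of $u_n-\phi$.

The second identity gives the inequality in (P3), with
$$
E=b_k^+,\qquad G=F(c-k)^+-\delta B\,\partial_x(c-k)^+.
$$
Where $c>k$, we have $E\,dx-G\,dt=dz^k$.

The path comes from the classical argument of following a nodal domain backward in time (cf. [M]). Let $\mathcal R$ be the set of points reachable from $P$ by polygonal paths in $\{c>k_1\}$ along which $t$ strictly decreases. For large $\Lambda$ and small $\gamma$, the function $c-k_1-\gamma e^{\Lambda t}\sqrt{1+x^2}$ is a strict subsolution of the linear equation, with a positive maximum over $\overline{\mathcal R}$. At a maximum point, $c>k_1$. If $t>0$ there, a lower half-neighbourhood lies in $\overline{\mathcal R}$, which is impossible for a strict subsolution. Hence $\mathcal R$ reaches $t=0$.

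*Proof for the scheme.* We drop $n$, also from $a_n$. The value $\hat s_j$ is nondecreasing in $s_j$ and $s_{j-1}$, and the constants $0$ and $1$ are preserved. So $(1-\lambda L)s_j\le\hat s_j\le1$. By (4),
$$
b_k(\hat s_j,\hat c_j)=\big[(s_j-\lambda f_j)(c_j-k)+a(c_j)-a(k)\big]+\lambda f_{j-1}(c_{j-1}-k). \tag{11}
$$
The right side is strictly decreasing in $k$, and $\hat c_j$ is its zero. Thus $\hat c_j$ is well defined and lies between $c_{j-1}$ and $c_j$. In particular, the variation of $c$ does not increase. Taking positive parts in (11) gives
$$
b_k(\hat s_j,\hat c_j)^+\le b_k(s_j,c_j)^+-\lambda f_j(c_j-k)^++\lambda f_{j-1}(c_{j-1}-k)^+. \tag{12}
$$

Put $g=f(\cdot,c_j,\kappa_j)$, $\Delta_j=g(s_j)-g(s_{j-1})$, $e_j=|c_j-c_{j-1}|+|\kappa_j-\kappa_{j-1}|$, and
$$
\mathcal I_j=\int_{s_{j-1}}^{s_j}(s_j-p)g'(p)\,dp\ \ge\ \frac{\Delta_j^2}{2L}.
$$
By Taylor's formula, the residual $R_j=\varrho(\hat s_j)-\varrho(s_j)+\lambda(\omega_j-\omega_{j-1})$ equals
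$$
-\lambda\int_{s_{j-1}}^{s_j}\big(\varrho'(s_j)-\varrho'(p)\big)g'(p)\,dp+\tfrac12\varrho''(p_*)\lambda^2\Delta_j^2+O(e_j)
$$
for some $p_*\in[0,1]$. So $|R_j|\le C(\mathcal I_j+e_j)$. For $\varrho=s^2/2$ we get $R_j\le-\lambda(1-\lambda L)\mathcal I_j+Ce_j$. Summing over the space-time cells in a bounded rectangle gives
$$
h\sum(\mathcal I_j+e_j)\le C.
$$

In each space-time cell, interpolate every density linearly in $t$ between consecutive time levels. Interpolate every flux linearly in $x$, with the value of cell $j$ placed at $x_j$. For all the fields in (P1)–(P3), this changes the values by $O(|\Delta_j|+e_j)=o(1)$. The divergence of an interpolated field is its residual divided by $\lambda h$.

The two conserved fields therefore have exact potentials, which proves (P1). The divergence of the interpolated field $(\varrho,\omega)$ is bounded in $L^1_{loc}$, so Murat's lemma gives (P2). Inequality (12) gives the inequality in (P3).

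To construct the path, start at a node with $\hat c_j>k_1$. If $c_j>k_1$, go down one time step. Otherwise $c_{j-1}>k_1$; go left one cell and then down. Repeat. Every edge used carries a concentration greater than $k_1$, so $E\,dx-G\,dt=dz^k$ on it.

Finally, the nodal values of the potential satisfy
$$
\hat u_j=u_j-\lambda h\,f\big((u_j-u_{j-1})/h,\,c_j,\,\kappa_j\big).
$$
The right side is nondecreasing in $u_j$ and $u_{j-1}$. Evaluating at grid extrema of $u_n-\phi$, as in [BS], gives (P4). ∎

## 5. Passage to the limit

We show that every subsequence has a further subsequence converging to an entropy solution.

### 5.1 Strong compactness

By (P1), the functions $u_n,w_n$ are uniformly Lipschitz in $x$, with time derivatives bounded in $L^2_{loc}$. They are therefore locally equicontinuous. Pass to a subsequence along which they converge locally uniformly to $u,w$, and along which $(s_n,c_n)$ generates a Young measure. Denote weak limits by bars, and put $s=\bar s$, $c=\bar c$.

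Suppose $g_n$ is bounded and has uniformly bounded variation in $x$. Integration by parts shows that $g_n\partial_x(u_n-u)$ and $g_n\partial_x(w_n-w)$ tend to zero in distributions. Taking $g_n=c_n$ and $g_n=c_n^2$ gives
$$
s\,\big(\overline{c^2}-c^2\big)+\big(\overline{c\,a(c)}-c\,\overline{a(c)}\big)=0.
$$
The second bracket is at least $(\min a')(\overline{c^2}-c^2)$. So $c_n\to c$ strongly, except possibly on $\{s=0\}$ in case (O). On that set, $s_n\to0$ strongly.

Now use Tartar's argument [Ta]. By (P2), the div–curl lemma applies to the pairs $(s_n,f_n)$ and $(\varrho(s_n),\omega(s_n,c_n,\kappa_n))$, for a countable dense set of $\varrho$. Consider a typical point of the set where $c_n$ converges strongly. Let $\nu$ be the Young measure of $s_n$ there, and put $g=f(\cdot,c,\kappa)$. By density we may take $\varrho=g$ in the resulting identity, which becomes
$$
\iint\Big[(p-p')\int_{p'}^pg'^2-\big(g(p)-g(p')\big)^2\Big]\,d\nu(p)\,d\nu(p')=0.
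$$
By Cauchy–Schwarz and (F), the integrand is positive for $p\ne p'$. So $\nu$ is a Dirac mass and $s_n\to s$ strongly.

By (P1) and (P3), $(s,c)$ is a weak solution satisfying (E1). Proposition 4 applies to it.

### 5.2 There are no concentration spikes

Let $\mathcal E$ be the set of points at which $c_n(\cdot,0)$ fails to converge without overshoot. It is empty in case (O). In case (A), pass to a subsequence along which the measures $|\partial_xc_n(\cdot,0)|$ converge weakly. Then $\mathcal E$ consists of atoms of the limit measure, so it is countable.

Let $Z_\infty(P)$ be the set of subsequential limits of $c_n(P_n)$ with $P_n\to P$. By a diagonal argument, $Z_\infty$ has a closed graph.

**Lemma 8.** *For $P=(x_0,t_0)\in\Pi$, we have $Z_\infty(P)\subset\operatorname{conv}Z(\Phi(P))$, unless $x_0\in\mathcal E$ and $u(P)=u_0(x_0)$.*

*Proof.* We treat the upper bound; the lower bound is symmetric. Suppose that, along a subsequence, $P_n\to P$ and
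$$
\max Z(\Phi(P))<k_0<k_1<c_n(P_n).
$$
For the scheme we may take the $P_n$ to be nodes.

The set $O=\{\max Z(\Phi)<k_0\}$ is relatively open in $\overline\Pi$. Fix $k\in[k_0,k_1]$. By Proposition 4 and §5.1, $E_n,G_n\to0$ in $L^1_{loc}(O)$. Also $E_n(\cdot,0)\to0$ locally in $L^1$ on $O\cap\{t=0\}$.

Let $\mathcal K_0$ be the set of $(x,t)\in\overline\Pi$ with $t\le t_0$ and $u(x,t)=u(P)$; in case (A), require also $x=x_0$. This is a compact subset of $O$. Choose a compact relative neighbourhood $\mathcal K\subset O$ of $\mathcal K_0$, and $0\le\chi\in C^1_c(O)$ with $\chi=1$ on $\mathcal K$. Then
$$
\epsilon_n:=\int\chi E_n(\cdot,0)\,dx+\iint\big(|\chi_t|E_n+|\chi_x||G_n|\big)\,dx\,dt\to0.
$$
The inequality in (P3) gives $\int\chi E_n(\cdot,t)\,dx\le\epsilon_n$ for every $t$.

Follow the path of (P3) from $P_n$ until it first meets the relative boundary of $\mathcal K$ or the line $t=0$. Call that point $Q_n$; it does not depend on $k$. Multiply the inequality in (P3) by $\chi$ and integrate between the times of $Q_n$ and $P_n$, once to the left of the path and once to its right. The boundary terms on the path are $\mp\int dz_n^k$. Since $E_n\ge0$, we obtain
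$$
|z_n^k(P_n)-z_n^k(Q_n)|\le2\epsilon_n.
$$

Let $Q=(x_1,t_1)$ be a limit point of $Q_n$. Then $t_1\le t_0$, and
$$
w(P)-w(Q)=k\big(u(P)-u(Q)\big)+a(k)(x_0-x_1)\qquad\text{for all }k\in[k_0,k_1].
$$
In case (A), the functions $1,k,a(k)$ are linearly independent on this interval, so $u(Q)=u(P)$ and $x_1=x_0$. In case (O), we get $u(Q)=u(P)$.

In both cases $Q\in\mathcal K_0$, so $Q$ is not on the relative boundary of $\mathcal K$. The corresponding $Q_n$ therefore eventually lie on $t=0$, and
$$
c_n(Q_n)>k_1>\max Z(\Phi(Q))=\max I_{c_0}(x_1).
$$
Thus $x_1\in\mathcal E$. So we are in case (A), with $x_1=x_0$ and $u(P)=u_0(x_0)$. ∎

### 5.3 The limit is the entropy solution

By (P4) and the absence of overshoot for $\kappa_n$, condition (E2) holds for smooth test functions with $Z_\infty$ in place of $C$. It extends to $C^1$ test functions by approximation, since $Z_\infty$ and $I_\kappa$ have closed graphs.

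By Lemma 8, $u$ therefore satisfies both inequalities for (7), except possibly on the segments
$$
x\in\mathcal E,\qquad 0<t\le t_*(x):=\sup\{t:u(x,t)=u_0(x)\}.
$$
At a point of such a segment with $t<t_*(x)$, every $(p,q)\in D^\pm u$ has $q=0$. The supersolution inequality is then trivial. The subsolution inequality with $Z_\infty$ forces $p=0$, so it holds for every $k$. Only countably many exceptional points remain.

To remove them, suppose $u-\phi$ has a strict local maximum at $(x_0,t_0)$, and
$$
\phi_t+f(\phi_x,k,\ell)>0\qquad\text{for all }k\in Z(\Phi),\ \ell\in I_\kappa
$$
at that point. By the closed graphs, this also holds nearby. For small $\rho$, the function
$$
M(t)=\max_{|x-x_0|\le\rho}(u-\phi)(x,t)
$$
is Lipschitz and has a local maximum at $t_0$. Its maximizers tend to $x_0$ as $t\to t_0$. Where $M'$ exists, $(\phi_x,\phi_t+M')\in D^+u$ at a maximizer. Hence $M'<0$ for almost every $t$ near $t_0$, which is impossible. Minima are treated in the same way.

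So $u$ is a sub- and supersolution of (7) on all of $\Pi$. In case (O), Corollary 6 gives $\operatorname{ess\,inf}s>0$, so $c_n\to c$ strongly on all of $\Pi$. In both cases (6) turns (7) into (E2). Thus $(s,c)$ is an entropy solution. This completes the proof of Theorem 1.

By uniqueness, the whole sequence converges. This proves parts 1 and 2 of Theorem 2.

For part 3, apply part 2 to the $n$-th problem. Choose $h_n\le1/n$ so that its upwind approximation is within $1/n$ of its entropy solution in $L^1([-n,n]\times[0,n])$. Sections 4 and 5 allowed $a_n\to a$ for the scheme, so these approximations converge to the entropy solution of the limit problem. The entropy solutions $(s_n,c_n)$ have the same limit. ∎
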